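# MINIMAX RATES FOR FUNCTIONAL LINEAR AND NONPARAMETRIC REGRESSION WITH INSTRUMENTS AND AN UNKNOWN OPERATOR

Claude

*Autonomous unpublished manuscript*

The slope in a functional linear model solves an ill-posed equation whose operator must itself be estimated. When the explanatory variable is endogenous, that operator is a conditional expectation given an instrument, and the model includes nonparametric instrumental regression. The standard convergence rate for these problems is the one that would apply if the operator were known. We find the minimax exponent when it is unknown. Under a source condition the exponent is the smallest of four explicit numbers, only the first of which is the standard one. Under a link condition it is the smaller of two. Split-sample estimators attain the lower bounds, exactly for square integrable curves and otherwise to within at most a logarithmic factor.

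**1. Introduction.** We observe $n$ independent copies of a triple $(X,Y,W)$ satisfying

$$Y=\int_{\mathcal I}bX+\varepsilon,\qquad E(\varepsilon\mid W)=0,\tag{1.1}$$

and wish to estimate the function $b$. The error may be correlated with $X$, for example because of measurement error or an omitted variable. The instrument $W$ takes values in $[0,1]^d$ and has density $f_W$.

Two kinds of explanatory variable will be treated together. In *case C*, $X$ is a square integrable random curve, and (1.1) is functional linear regression with an instrument [2, 13]. In *case P*, $X$ is the point mass at a random point $U$ of $\mathcal I=[0,1]^{d'}$. Then (1.1) reads $Y=b(U)+\varepsilon$, which is nonparametric instrumental regression [11, 14]. In either case, put

$$(Tu)(w)=f_W(w)\,E\Big(\int_{\mathcal I}uX\Bigm|W=w\Big),\qquad \mu(w)=f_W(w)E(Y\mid W=w).$$

Then $Tb=\mu$, and both $T$ and $\mu$ are unknown. Let $K=T^*T$ have eigenvalues $\kappa_j$ and eigenfunctions $\phi_j$, and write $b_j=\int b\phi_j$.

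Hall and Horowitz [15] studied exogenous curves, for which the part of $K$ is played by the covariance operator. With eigenvalues of size $j^{-\alpha}$ and coefficients of size $j^{-\beta}$, they obtained the optimal rate

$$n^{-(2\beta-1)/(\alpha+2\beta)}\tag{1.2}$$

for integrated squared error. They noted that this rate is typical of noisy inverse problems. They had earlier derived it in case P [14], for a restricted range of exponents and a sufficiently smooth joint density. The exogenous theory has since been carried much further; see, for example, [6, 18, 20, 26].

The rate (1.2) is also the optimal one when the operator is known. It is therefore natural to ask when estimating the operator is free, and what the rate is when it is not. The question is most pressing where the operator cannot be estimated root-$n$ consistently, as in (1.1).

Work on (1.1) has followed two lines. One imposes a *source condition*, which measures the smoothness of $b$ in the eigenbasis of $K$. It has produced many upper bounds that involve the error in estimating $T$ [3, 11, 13, 19]. The other measures smoothness in a known basis, and connects that basis to $T$ by a *link condition* [5, 8, 9]. It attains (1.2) under assumptions which ensure that relatively few functions of $W$ suffice as instruments. In both lines, the lower bounds that we know of hold $T$ fixed [8, 9, 14, 21], and so cannot show whether the extra assumptions are needed. Lower bounds that do reflect noise in the operator are given in [12, 17], for white noise models and a known basis. There the operator costs nothing if it is observed as accurately as the right-hand side.

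We determine the minimax exponent in both settings, for all polynomial degrees of ill-posedness with $\alpha>1$ and all degrees of smoothness. There are three distinct ways in which ignorance of $T$ slows convergence by a power of $n$. Two of them occur only under a source condition, so the two settings can have different optimal rates even when their rates for known $T$ agree. We obtain, in particular, a necessary and sufficient condition for the exponent in (1.2) to be achievable.

Several of our tools have a history. Sample splitting in instrumental regression is due to Angrist and Krueger [1], and the role of the square root of the number of instruments in parametric models is explained in [7, 22]. Truncation along a hyperbola, and lower bounds from mixtures over small cells, come from the estimation of nonlinear functionals [4, 23, 24]. The one-dimensional rate for an eigenfunction of a two-dimensional kernel appears in [16].

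**2. Methodology.** We write $\langle u,X\rangle=\int uX$, and use $\|\cdot\|$ for the $L_2$ and operator norms and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Put $\gamma=0$ in case C and $\gamma=1$ in case P.

Define the blocks $\mathcal D_0=\{1\}$ and $\mathcal D_j=\{2^{j-1}+1,\dots,2^j\}$. Fix an orthonormal basis $\psi_1\equiv1,\psi_2,\dots$ of $L_2([0,1]^d)$ that is *localized*, in the following sense. For some $C_0$ and each $l\in\mathcal D_j$, we have $|\psi_l|\le C_02^{j/2}$, and $\psi_l$ is supported on a set of measure at most $C_02^{-j}$ which meets at most $C_0$ other supports from the same block. Wavelet bases [10], listed in order of resolution, have this property.

Let $e_1,e_2,\dots$ be an orthonormal basis of $L_2(\mathcal I)$. In case P it is localized, with $e_1\equiv1$, and in case C it is arbitrary. Let $P_k$ project onto the first $k$ of the $e$'s, $Q_l$ onto the first $l$ of the $\psi$'s, and $D_j$ onto the $\psi$'s in block $j$.

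Divide the sample into four parts of size $\lfloor n/4\rfloor$. For part $a$, let $\mathbb T_a$ be the matrix whose $(l,k)$ entry is the average of $\psi_l(W_i)\langle e_k,X_i\rangle$. Let $\hat\mu_a$ be the vector whose $l$th entry is the average of $\psi_l(W_i)Y_i$. These are unbiased for the coordinates of $T$ and $\mu$. Given integers $J$ and $k_0\ge\dots\ge k_J$, put

$$\widehat T_a=\sum_{j=0}^JD_j\mathbb T_aP_{k_j},\qquad \widehat K=\tfrac12\big(\widehat T_1^*\widehat T_2+\widehat T_2^*\widehat T_1\big).\tag{2.1}$$

In case C we take every $k_j=\infty$, so that the basis $e_k$ plays no part. Multiplying independent estimators removes the upward bias of $\widehat T_1^*\widehat T_1$. Allowing $k_j$ to depend on $j$ lets us resolve $T$ finely in each argument without doing so in both at once.

Let $\hat\kappa_1,\dots,\hat\kappa_m$ be the eigenvalues of $\widehat K$ that exceed a threshold $\lambda$, and let $\hat\phi_1,\dots,\hat\phi_m$ be their eigenfunctions. Define $\Phi x=\sum_{j\le m}x_j\hat\kappa_j^{-1/2}\hat\phi_j$ for $x\in\mathbb R^m$. We regress $Y$ on these principal components in the fourth subsample, using instruments fitted on the third. That is, with $A_a=Q_\ell\mathbb T_a\Phi$,

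$$\hat b=\Phi\,(A_3^*A_4)^{-1}A_3^*Q_\ell\hat\mu_4,\tag{2.2}$$

and $\hat b=0$ if the inverse does not exist. The number $\ell$ of instruments may be much smaller than $2^J$.

When $b$ is smooth relative to the basis $e_k$, the first step is unnecessary. We write $\tilde b$ for the estimator (2.2) with $\Phi x=\sum_{k\le m}x_kk^{\alpha/2}e_k$ and $m=\lceil\lambda^{-1/\alpha}\rceil$.

**3. Theoretical properties.** Let $C>1$, $\alpha>1$, $\nu>0$ and $0<s,t\le\frac12\alpha$. Our distributional assumption is that

(3.1) $f_W\le C$ and $E(\varepsilon^2\mid W)\le C$; in case C, $E(\|X\|^2\mid W)\le C$; in case P, the conditional density of $U$ given $W$ is at most $C$.

The smoothness of the operator is described by

$$\|(I-Q_l)T\|\le Cl^{-t}\quad\text{and, in case P,}\quad\|T(I-P_k)\|\le Ck^{-s},\tag{3.2}$$

for all $k,l\ge1$. For instance, if the density of $(U,W)$ is Hölder continuous of order $r$ and the wavelets are sufficiently regular, then (3.2) holds with $s=r/d'$ and $t=r/d$. Finally, we suppose that

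$$\kappa_j\le Cj^{-\alpha},\qquad\sum_{j:\,\kappa_j\le x}b_j^2\le Cx^\nu\quad\text{for all }x\ge0.\tag{3.3}$$

The sum includes any component of $b$ in the null space of $K$, so $b$ is identified. The second part of (3.3) follows from the usual source condition $\|K^{-\nu/2}b\|\le C^{1/2}$. Up to the value of $C$, it also follows from the conditions $\kappa_j\asymp j^{-\alpha}$ and $|b_j|\le Cj^{-\beta}$, with $\nu=(2\beta-1)/\alpha$. No spacing of eigenvalues is required. The restriction $s,t\le\frac12\alpha$ loses nothing, since (3.2) itself forces the eigenvalues to decay at the rates $j^{-2t}$ and, in case P, $j^{-2s}$.

Let $\mathcal F$ be the set of distributions satisfying (1.1) and (3.1)–(3.3). Put $q=1/(2t)$, and put $p=1/(2s)$ in case P and $p=0$ in case C. Define $\rho=\min(\rho_1,\rho_2,\rho_3,\rho_4)$, where

$$\rho_1=\frac{\nu}{\nu+1+1/\alpha},\quad\rho_2=\frac{\min(\nu,1)}{1+p},\quad\rho_3=\frac{2\min(\nu,2)}{2+p+q},\quad\rho_4=\frac{2\nu}{\nu+2+q+\gamma/\alpha}.\tag{3.4}$$

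The first of these is the exponent in (1.2).

To choose the smoothing parameters, first reduce $t$, if necessary, so that $q\ge p$. We shall see that this does not alter $\rho$. Put $\lambda_2=n^{-2/(2+p+q)}$. Put $\lambda_1=n^{-1/(1+p)}$ if $\nu>1$, and $\lambda_1=\lambda_2$ otherwise. Take

$$\lambda=\max\big\{n^{-\min(\rho_1,\rho_4)/\nu},\ \lambda_2\log^4n\big\},\qquad 2^J\asymp\lambda_2^{-q},\tag{3.5}$$

and let $\ell$ be the least power of 2 exceeding $C_1\lambda^{-q}$, where $C_1$ is a sufficiently large constant depending on $\mathcal F$. In case P, take

$$k_j=\big\lceil\min\{\lambda_1^{-p},\ \lambda_2^{-p}2^{\tau(J-j)}\}\big\rceil,\qquad\tau=(p+q)/(2q).\tag{3.6}$$

Let $L_n=\log^{4\nu}n$ if $\rho=2\nu/\{2+p+\max(p,q)\}$, and $L_n=1$ otherwise. Infima over $\bar b$ are taken over all estimators.

THEOREM 1. *With these smoothing parameters,*

$$\lim_{D\to\infty}\limsup_{n\to\infty}\sup_{F\in\mathcal F}P_F\big\{\|\hat b-b\|^2>DL_nn^{-\rho}\big\}=0.\tag{3.7}$$

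*If $C$ is sufficiently large then, for some $D>0$,*

$$\liminf_{n\to\infty}\ \inf_{\bar b}\sup_{F\in\mathcal F}P_F\big\{\|\bar b-b\|^2\ge Dn^{-\rho}\big\}\ge\tfrac18.\tag{3.8}$$

*The bound (3.8) remains true if we require in addition that $W$ be uniformly distributed, that $T$ be injective with $\kappa_j\ge C^{-1}j^{-\alpha}$, and that $\|K^{-\nu/2}b\|\le C$.*

Thus $\rho$ is the minimax exponent. The factor $L_n$ differs from 1 only in case P, and then only when $\nu\le2$ and $\rho$ equals $\rho_2$ or $\rho_3$. In case C the exact minimax order is $n^{-\rho}$, where

$$\rho=\min\Big\{\frac{\nu}{\nu+1+1/\alpha},\ \frac{4\nu t}{2\nu t+4t+1},\ \frac{8t}{4t+1}\Big\}.$$

The four exponents can be interpreted as follows. Up to about $N=\lambda^{-1/\alpha}$ eigenvalues exceed $\lambda$, and ignoring the rest causes a squared bias of order $\lambda^\nu$. Balancing this against the variance $N/(n\lambda)$ gives $\rho_1$. The functions $T\phi_j$, which are the ideal instruments, may be spread over $\lambda^{-q}$ basis functions. Estimating them adds a variance of order $N^\gamma\lambda^{-q}/(n\lambda)^2$, and this gives $\rho_4$.

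The other two exponents arise because (3.3) refers to eigenfunctions that must themselves be estimated. The exponent $\rho_2$ is the cost of doing so when the ideal instruments are known, and $\rho_3$ is the cost when they are not. Both saturate. As $\nu\to\infty$ we have $\rho_1\to1$, whereas $\rho$ never exceeds $\min\{1/(1+p),4/(2+p+q)\}$.

The exponent in (1.2) is achievable if and only if $\rho_1\le\min(\rho_2,\rho_3,\rho_4)$. In case P with $s\le t$, which includes the setting $s=t$ of [14], this reduces to

$$s\ge\max\Big(\frac{\alpha}{4\beta},\ \frac{2\beta-1}{2\alpha+2}\Big),\qquad\text{where }2\beta-1=\alpha\nu.$$

We now turn to link conditions. Replace (3.3) by

$$C^{-1}\sum_kk^{-\alpha}\langle u,e_k\rangle^2\le\|Tu\|^2\le C\sum_kk^{-\alpha}\langle u,e_k\rangle^2,\qquad\sum_{k\ge m}\langle b,e_k\rangle^2\le Cm^{-\alpha\nu},\tag{3.9}$$

for all $u$ and all $m\ge1$. Let $\mathcal G$ be the set of distributions satisfying (1.1), (3.1), the first part of (3.2), and (3.9). Choose $\lambda$ and $\ell$ as before, with $s=\frac12\alpha$.

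THEOREM 2. *Let $\rho'=\min(\rho_1,\rho_4)$. Then*

$$\lim_{D\to\infty}\limsup_{n\to\infty}\sup_{F\in\mathcal G}P_F\big\{\|\tilde b-b\|^2>Dn^{-\rho'}\big\}=0.\tag{3.10}$$

*If $C$ is sufficiently large then, for some $D>0$,*

$$\liminf_{n\to\infty}\ \inf_{\bar b}\sup_{F\in\mathcal G}P_F\big\{\|\bar b-b\|^2\ge Dn^{-\rho'}\big\}\ge\tfrac18.\tag{3.11}$$

In case P, therefore, the rate (1.2) is attainable under a link condition if and only if $t\ge\alpha/(4\beta)$. A two-sided link condition does not by itself make the unknown operator harmless.

Our smoothing parameters depend on the exponents, and we do not address their empirical choice. Nor do we know whether $L_n$ can be removed.

**4. Numerical values of the exponents.** Table 1 evaluates (3.4) in case P with $\alpha=6$, $s=2/d'$ and $t=2/d$, the values of $s$ and $t$ that correspond to two derivatives. It shows that each of the four exponents can be the unique minimum.

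TABLE 1. *Values of the exponents, with the minimax exponent in bold*

| $\nu$ | $d'$ | $d$ | $\rho_1$ | $\rho_2$ | $\rho_3$ | $\rho_4$ |
|---|---|---|---|---|---|---|
| 1 | 1 | 1 | **0.462** | 0.800 | 0.800 | 0.585 |
| 4 | 2 | 2 | 0.774 | **0.667** | 1.333 | 1.200 |
| 1 | 6 | 10 | 0.462 | 0.400 | **0.333** | 0.353 |
| 1 | 1 | 8 | 0.462 | 0.800 | 0.471 | **0.387** |

**5. Derivation of Theorems 1 and 2.** From here on, $C$ denotes a generic constant, $n$ is large, and the symbols $O_p$ and $o_p$ are uniform over the class under consideration.

5.1. *Proofs of* (3.7) *and* (3.10). If $q\le p$ then $\rho_3\ge\rho_2$ and $\rho_4^{-1}\le\frac12(\rho_1^{-1}+\rho_2^{-1})$, so that $\rho=\min(\rho_1,\rho_2)$. Reducing $t$ until $q=p$ therefore enlarges $\mathcal F$ without changing $\rho$, and we assume $q\ge p$. With $N=\lambda^{-1/\alpha}$, our choices give

$$\lambda_1\le\lambda_2\le\frac{\lambda}{\log^4n},\qquad\frac N{n\lambda}+\frac{\ell N^\gamma}{(n\lambda)^2}\le C\lambda^\nu,\qquad\lambda^\nu+\lambda_1+\lambda_2^2\le CL_nn^{-\rho}.\tag{5.1}$$

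Also, $\lambda$ is bounded above by a negative power of $n$, $n\lambda\to\infty$ and $\ell\le2^J$.

*Step 1: Truncation.* Let $\bar k=\lceil\lambda_1^{-p}\rceil$ in case P and $\bar k=\infty$ in case C, with the convention $\infty^0=1$. Let $\mathcal U$ be the set of $j\le J$ for which $k_j<\bar k$. This set is empty unless we are in case P with $p<q$, and then $t/s<\tau<1$. Summing geometric series, we obtain

$$\bar k^\gamma\le Cn\lambda_1,\qquad\sum_{j\le J}2^jk_j^\gamma\le Cn^2\lambda_2^2,\qquad\sum_{j\in\mathcal U}2^{-jt}k_j^{-s}\le C\lambda_2.\tag{5.2}$$

Put $\bar T=E(\widehat T_a)=\sum_jD_jTP_{k_j}$ and $\Delta=T-\bar T$. Then $\Delta=(I-Q_{2^J})T+\Delta'+\Delta''$, where

$$\Delta'=\Big(\sum_{j\le J,\,j\notin\mathcal U}D_j\Big)T(I-P_{\bar k}),\qquad\Delta''=\sum_{j\in\mathcal U}D_jT(I-P_{k_j}).$$

By (3.2), the first term, $\Delta'$, and the $j$th summand of $\Delta''$ have squared norms at most $C\lambda_2$, $C\lambda_1$ and $C\lambda_22^{-2\tau s(J-j)}$, respectively. Their ranges are orthogonal, and the singular values of each are no greater than those of $T$. Since $\sum_i\min(i^{-\alpha},x)\le Cx^{1-1/\alpha}$, it follows that

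$$\|\Delta\|^2\le C\lambda_2,\qquad\|\Delta\|_2^2\le C\lambda_2^{1-1/\alpha}.$$

Define $R=(K+\lambda I)^{-1/2}$ and $Z=\bar TR$. As $\|TR\|\le1$ and $\|TR\|_2^2=\sum_j\kappa_j/(\kappa_j+\lambda)\le CN$, we have

$$\|Z\|\le C,\qquad\|Z\|_2^2\le CN.\tag{5.3}$$

Using $\|D_jT\|\le C2^{-jt}$ and the last part of (5.2), we also find that

$$\|\Delta^*Tu\|\le C\lambda_1^{1/2}\|Tu\|+C\lambda_2\|u\|,\qquad\|\bar T^*\Delta''\|\le C\lambda_2.\tag{5.4}$$

*Step 2: Stochastic error.* Put $\xi_a=\widehat T_a-\bar T$. Let $\Xi$ denote either $\xi_a$ or $Q_\ell(\mathbb T_a-T)$. For nonrandom operators $B$ and $B'$,

$$E\|B\,\Xi\,B'\|_2^2\le Cn^{-1}\|B\|_2^2\,\|B'\|^2(\operatorname{rank}B')^\gamma.\tag{5.5}$$

In case C this follows by conditioning on $W$ and using (3.1). In case P the products $\psi_l(w)e_k(u)$ are orthonormal and the joint density is bounded. The covariance matrix of the entries of $\Xi$ is therefore at most $Cn^{-1}I$, which gives the bound $Cn^{-1}\|B\|_2^2\|B'\|_2^2$.

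From (5.2), (5.3) and (5.5) we deduce that $E\|\xi_a\|_2^2\le Cn\lambda_2^2$ and, for fixed $u$ and $v$ and $a\ne a'$,

$$E\|Z^*\xi_au\|^2\le\frac{CN}n\|u\|^2,\qquad E\|\xi_a^*v\|^2\le C\lambda_1\|v\|^2,\qquad E\|\xi_a^*\xi_{a'}u\|^2\le C\lambda_2^2\|u\|^2.\tag{5.6}$$

The next result is proved in Section 5.2.

LEMMA 5.1. *If $Q$ is $Q_\ell$ or $Q_{2^J}$, and $a\neq a'$, then $\|Z^*Q\xi_a\|=o_p(\lambda^{1/2})$ and $\|\xi_a^*Q\xi_{a'}\|=o_p(\lambda)$.*

With $\bar\xi=\frac12(\xi_1+\xi_2)$, we have

$$\widehat K-K=-\Delta^*T-\bar T^*\Delta+\bar T^*\bar\xi+\bar\xi^*\bar T+\tfrac12(\xi_1^*\xi_2+\xi_2^*\xi_1).\tag{5.7}$$

Multiply on both sides by $R$, and use the lemma together with $\|\Delta\|^2=o(\lambda)$. This shows that the event

$$\mathcal E=\big\{\tfrac34(K+\lambda I)\le\widehat K+\lambda I\le\tfrac54(K+\lambda I)\big\}$$

has probability tending to 1.

Let $\Pi$ be the projection onto the orthogonal complement of $\hat\phi_1,\dots,\hat\phi_m$, and put $r=\Pi b$. On $\mathcal E$ we have $\|\widehat K\Pi\|\le\lambda$ and $\|\Pi R^{-1}\|^2\le3\lambda$. Moreover, $m$ is at most the number of $\kappa_j$ exceeding $\frac35\lambda$, and $\frac35I\le\Phi^*K\Phi\le\frac53I$. Hence, on $\mathcal E$,

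$$m\le CN,\qquad\|\Phi\|^2\le C/\lambda,\qquad C^{-1}I\le\Phi^*K\Phi\le CI,\qquad\|Tr\|^2\le C\lambda\|r\|^2.\tag{5.8}$$

*Step 3: The part of $b$ that is missed.* Let $b'=\sum_{\kappa_j>2\lambda}b_j\phi_j$, so that $\|b-b'\|^2\le C\lambda^\nu$. Put $u_i=\lambda^iK^{-i-1}b'$ for $i\ge0$. On $\mathcal E$,

$$\|\Pi Ku_i\|\le\|\Pi(\widehat K-K)u_i\|+\|\widehat K\Pi u_i\|\le\|\Pi(\widehat K-K)u_i\|+\|\Pi Ku_{i+1}\|.$$

Since $Ku_0=b'$ and $Ku_i\to0$, iteration gives

$$\|\Pi b'\|\le\sum_{i\ge0}\|\Pi(\widehat K-K)u_i\|.\tag{5.9}$$

Each $u=u_i$ is nonrandom and satisfies $\lambda\|u\|^2\le\|Tu\|^2$, whence $\|\bar Tu\|\le C\|Tu\|$. We bound the terms of (5.7) in turn.

The first is covered by (5.4). For the second, note that $\bar T^*\Delta=\bar T^*\Delta'+\bar T^*\Delta''$ and that, on $\mathcal E$,

$$\|\Pi\bar T^*v\|\le(3\lambda)^{1/2}\|Z^*v\|\quad\text{for all }v.$$

Therefore $\|\Pi\bar T^*\Delta'u\|^2\le C\lambda\lambda_1\|u\|^2\le C\lambda_1\|Tu\|^2$, while (5.4) applies to $\bar T^*\Delta''$. The same inequality and (5.6) show that the third term has mean square at most $C\lambda N\|u\|^2/n$ on $\mathcal E$. The remaining terms are covered by (5.6). Altogether,

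$$E\big\{\|\Pi(\widehat K-K)u\|^2\,1_{\mathcal E}\big\}\le C(\lambda_1+N/n)\|Tu\|^2+C\lambda_2^2\|u\|^2.\tag{5.10}$$

Now $\|u_i\|\le2^{-i}\|u_0\|$ and $\|Tu_i\|\le2^{-i}\|Tu_0\|$. Grouping the eigenvalues dyadically and using (3.3), we have

$$\|Tu_0\|^2\le C\min(\lambda^{-1},\,1+\lambda^{\nu-1}\log n),\qquad\|u_0\|^2\le C(1+\lambda^{\nu-2}\log n).$$

Combining these bounds with (5.1), (5.9), (5.10) and Minkowski's inequality, we conclude that

$$\|r\|^2=O_p(\lambda^\nu+\lambda_1+\lambda_2^2).\tag{5.11}$$

*Step 4: The regression.* Condition on the first two subsamples, and suppose that (5.8) holds. Put $A=Q_\ell T\Phi$ and $\eta_a=A_a-A$. Since $\|(I-Q_\ell)T\Phi\|^2\le C\ell^{-2t}/\lambda$, a sufficiently large $C_1$ ensures that $C^{-1}I\le A^*A\le CI$. We claim that

$$\|A_3^*A_4-A^*A\|=\|A^*\eta_4+\eta_3^*A+\eta_3^*\eta_4\|=o_p(1).\tag{5.12}$$

If $\nu>1$ then, by (5.5) and (5.1), the three terms have expected squared Hilbert–Schmidt norms at most

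$$CN^\gamma\Big\{\frac N{n\lambda}+\frac{\ell N^\gamma}{(n\lambda)^2}\Big\}\le C\lambda^{\nu-1/\alpha}\to0.$$

If $\nu\le1$ then every $k_j$ equals $\bar k$, and $P_{\bar k}\Phi=\Phi$. Thus $A=Q_\ell ZR^{-1}\Phi$ and $\eta_a=Q_\ell\xi_a\Phi$. Since $\|R^{-1}\Phi\|\le C$, Lemma 5.1 gives (5.12).

Write $b=\Phi x+r$. The vector $Q_\ell\hat\mu_4-A_4x$ consists of the averages of $\psi_l(W_i)(\varepsilon_i+\langle r,X_i\rangle)$ for $l\le\ell$. It equals $Q_\ell Tr+\zeta$, where $\zeta$ has mean zero and is independent of $A_3$. By (3.1) and $\|r\|\le\|b\|\le C$, the covariance matrix of $\zeta$ is at most $Cn^{-1}I$. Now

$$\hat b-b=\Phi(A_3^*A_4)^{-1}A_3^*(Q_\ell Tr+\zeta)-r,$$

and (5.1), (5.5) and (5.8) imply

$$E\|A_3^*(Q_\ell Tr+\zeta)\|^2\le C\Big(1+\frac{N^\gamma}{n\lambda}\Big)\|Tr\|^2+\frac Cn\Big(N+\frac{\ell N^\gamma}{n\lambda}\Big)\le C\lambda(\|r\|^2+\lambda^\nu).$$

Together with (5.12), this proves that $\|\hat b-b\|^2=O_p(\|r\|^2+\lambda^\nu)$. Result (3.7) follows from (5.1) and (5.11).

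To obtain (3.10), observe that (3.9) implies $\kappa_j\le Cj^{-\alpha}$, and also the second part of (3.2) with $s=\frac12\alpha$. These are the only spectral properties used in Step 1, (5.6) and Lemma 5.1. The first term in the maximum in (3.5) is now the larger, so $\lambda^\nu=n^{-\rho'}$, and $m\le\bar k$. With the $\Phi$ that defines $\tilde b$, and $r=(I-P_m)b$, condition (3.9) gives (5.8) and $\|r\|^2\le C\lambda^\nu$. Step 4 then applies without change.

5.2. *Proof of Lemma* 5.1. In case C, (5.3) and (5.5) give $E\|Z^*Q\xi_a\|_2^2\le CN/n=o(\lambda)$ and $E\|\xi_a^*Q\xi_{a'}\|_2^2\le C\lambda_2^2=o(\lambda^2)$.

In case P we use the matrix Bernstein inequality ([25], Theorem 6.1.1). It states that if the $S_i$ are independent, centered $d_1\times d_2$ matrices with $\|S_i\|\le B_0$, and $v=\max(\|\sum ES_iS_i^*\|,\|\sum ES_i^*S_i\|)$, then

$$P\Big(\Big\|\sum_iS_i\Big\|\ge x\Big)\le(d_1+d_2)\exp\Big(-\frac{x^2}{2v+2B_0x/3}\Big).$$

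Put $\Psi_j(w)=\sum_{l\in\mathcal D_j}\psi_l(w)\psi_l$. For fixed $B$, the operator $BD_j\xi_a$ is a centered average of rank-one terms formed from $B\Psi_j(W_i)$ and $(e_k(U_i))_{k\le k_j}$. The latter vector has squared norm at most $Ck_j$, and all dimensions involved are polynomial in $n$. Since the joint density is bounded, with probability at least $1-n^{-1}$ we have

$$\|BD_j\xi_a\|^2\le C\big(\|BD_j\|_2^2+k_j\|BD_j\|^2\big)\frac{\log n}n+Ck_j\sup_w\|B\Psi_j(w)\|^2\frac{\log^2n}{n^2}.\tag{5.13}$$

Take $B=Z^*$. By localization, $\Psi_j(w)$ has bounded $L_1$ norm, and by (3.1), $\sup|Tu|\le C\|u\|$. Hence $\|T^*\Psi_j(w)\|\le C$, and so $\|Z^*\Psi_j(w)\|^2\le C/\lambda$. Summing over the $O(\log n)$ blocks, and using (5.1)–(5.3), we obtain

$$\|Z^*Q\xi_a\|^2=O_p\Big\{\Big(\frac Nn+\lambda_1\Big)\log^3n+\frac{\lambda_1\log^4n}{n\lambda}\Big\}=o_p(\lambda).$$

For the second assertion, the following bounds hold for all $j\le J$ with probability tending to 1:

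$$\|\xi_a\|_2^2\le n\lambda_2^2\log n,\qquad\|D_j\xi_a\|^2\le\frac{C(2^j+k_j)\log^2n}n,\qquad\sup_w\|\xi_a^*\Psi_j(w)\|\le Ck_j^{1/2}\Big(1+\frac{2^j\log n}n\Big).$$

The first is Markov's inequality, and the second is (5.13) with $B=I$. The third follows from localization because, by Chernoff's bound, no support in block $j$ contains more than $C(n2^{-j}+\log n)$ of the $W_i$.

Now condition on subsample $a$ and apply (5.13) to $\xi_{a'}$, with $B=\xi_a^*$. By (5.2), $2^jk_j\le Cn^2\lambda_2^2$ and $k_j\le Cn\lambda_2$, so the right-hand side is at most $C\lambda_2^2\log^4n$. Summing over blocks gives $\|\xi_a^*Q\xi_{a'}\|=O_p(\lambda_2\log^3n)=o_p(\lambda)$.

5.3. *Proofs of* (3.8) *and* (3.11). We give one construction for each exponent. Let $c>0$ be a small constant, and write $\psi\otimes e$ for the operator $u\mapsto\langle e,u\rangle\psi$. In every construction

$$T=\psi_1\otimes e_1+T_0+T_1,$$

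where $T_1$ annihilates all $e_k$ outside a finite index set $\mathcal S^+$.

To define $T_0$, for each $j\ge1$ map the span of $\{e_k:k\in\mathcal D_j\}$ onto the span of the $\psi_l$ in the first half of $\mathcal D_{j+1}$. Do so by $c2^{-j\alpha/2}$ times an orthogonal matrix whose entries all have the same absolute value, that is, a normalized Hadamard matrix. Then set $T_0e_k=0$ for $k=1$ and for $k\in\mathcal S^+$. The range of $T_1$ will be orthogonal to $\psi_1$ and to the range of $T_0$.

Let $Y=\pm1$, and give $(U,W,Y)$ the density

$$1+G(u,w)+y\mu(w),\qquad\mu=Tb,\tag{5.14}$$

with respect to the uniform distribution. In case P, $G$ is the kernel of $T_0+T_1$, and we write $\chi_k=e_k$. In case C, $\mathcal S^+$ will have at most two elements. We attach to them bounded, orthonormal functions $\chi_k$ on $[0,1]$ with zero integral, and put

$$G(u,w)=\sum_{k\in\mathcal S^+}\chi_k(u)(T_1e_k)(w),\qquad X=e_1+\sum_l\psi_l(W)T_0^*\psi_l+\sum_{k\in\mathcal S^+}\chi_k(U)e_k.$$

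By localization, the kernel of $T_0$ in case P, and the norm of the series over $l$ in case C, are at most $Cc\sum_j2^{j(1-\alpha)/2}\le Cc$. In each construction below, $|G|+|\mu|\le Cc$. So (5.14) is a density, $W$ is uniform, the operator of the model is $T$, and (1.1) and (3.1) hold. The data are a fixed function of the triples $(U_i,W_i,Y_i)$, and we may suppose these triples to be observed.

Call a set of indices *separated* if it lies in the second half of one block and the corresponding basis functions have disjoint supports. Each block $\mathcal D_j$ with $j\ge2$ contains a separated set of size $\asymp2^j$.

Except in construction (i), $\mathcal S$ is such a set of $e$-indices in case P, and is a single index greater than 2 in case C. Let $M=\#\mathcal S$. Let $\mathcal L$ be a separated set of $L\asymp\lambda^{-q}$ $\psi$-indices, of that same order, where $\lambda$ is defined afresh in each construction. For sign vectors $\theta$ and $\omega$, put

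$$e_\theta=M^{-1/2}\sum_{k\in\mathcal S}\theta_ke_k,\qquad\psi_\omega=L^{-1/2}\sum_{l\in\mathcal L}\omega_l\psi_l.$$

All signs are independent and uniformly distributed. Write $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$.

In each construction, the component of $b$ in the span of $\{e_k:k\in\mathcal S\}$ is $\delta e_\theta$ for some $\delta>0$. We shall show that the two laws of the sample corresponding to $\theta_k=\pm1$, given the other signs of $\theta$, satisfy $H\le\frac12$. Assouad's argument then completes the proof, as follows. The sign of $\langle\bar b,e_k\rangle$ differs from $\theta_k$ with probability at least $\frac14$. So the proportion of incorrect signs is at least $\frac18$ with probability at least $\frac17$, and

$$P\big(\|\bar b-b\|^2\ge\delta^2/8\big)\ge\tfrac17.\tag{5.15}$$

To average over $\omega$ we use the next lemma, a simple relative of the bound in [24]. It is proved in Section 5.4.

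LEMMA 5.2. *Let $f_0\ge\frac12$ be a density of $(U,W,Y)$ under which $W$ is uniform. For $l\in\mathcal L$, let $g_l$ and $h_l$ be functions, bounded in absolute value by $\frac18$, which integrate to zero over $(u,y)$ for each $w$ and vanish unless $w\in\mathcal W_l$. Suppose that the sets $\mathcal W_l$ are disjoint. Let $P_\pm$ be the law of $n$ independent observations from $f_0+\sum_l\omega_l(g_l\pm h_l)$, averaged over $\omega$. Then*

$$H^2(P_+,P_-)\le128\,n^2\sum_l\|g_l\|^2\|h_l\|^2.$$

(i) *The exponent $\rho_1$.* Take $\lambda=n^{-\rho_1/\nu}$, $T_1=0$ and $\mathcal S^+=\emptyset$. Let $\mathcal S$ be a whole block, with $M\asymp\lambda^{-1/\alpha}$, and put $b=\lambda^{\nu/2}e_\theta$. Changing one sign alters (5.14) by a function of squared norm at most $Cc^2\lambda^{1+\nu}/M$. Thus $H^2\le Cc^2n\lambda^{1+\nu}/M\le Cc^2$, and $\delta^2=n^{-\rho_1}$.

(ii) *The exponent $\rho_2$.* Take $\lambda=n^{-1/(1+p)}$, $M\asymp\lambda^{-p}$ and $\mathcal S^+=\mathcal S\cup\{2\}$. Let $v=\lambda^{1/2}e_\theta$ if $\nu\le1$, and $v=e_2+\lambda^{1/2}e_\theta$ if $\nu>1$. Put

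$$T_1=c\,\psi_2\otimes v,\qquad b=\|v\|^{\nu-1}v.$$

Then $\mu$ does not depend on $\theta$, and $H^2\le Cc^2n\lambda/M\le Cc^2$. Also, $\delta^2\asymp\lambda^{\min(\nu,1)}=n^{-\rho_2}$.

(iii) *The exponent $\rho_3$.* Take $\lambda=n^{-2/(2+p+q)}$, $M\asymp\lambda^{-p}$ and $\mathcal S^+=\mathcal S\cup\{2\}$. If $\nu\le2$, put

$$T_1=c\lambda^{1/2}\psi_\omega\otimes e_\theta,\qquad b=\lambda^{\nu/2}e_\theta.$$

If $\nu>2$, put

$$T_1=c\,\psi_2\otimes e_2+c\lambda^{1/2}\psi_\omega\otimes(e_2+e_\theta).$$

In the basis $(e_2,e_\theta)$ the matrix of $c^{-2}T_1^*T_1$ then has rows $(1+\lambda,\lambda)$ and $(\lambda,\lambda)$. Its leading eigenvector is $e_2+\lambda'e_\theta$, where $\frac12\lambda\le\lambda'\le\lambda$, and we take this to be $b$.

In both cases $\mu$ does not depend on $\theta$. Apply Lemma 5.2 with $\mathcal W_l$ the support of $\psi_l$. Take $h_l=c\{\lambda/(LM)\}^{1/2}\psi_l(w)\chi_k(u)$, and let $g_l$ collect the other terms of (5.14) that multiply $\omega_l$. Then $\|g_l\|^2\le Cc^2\lambda/L$, and so

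$$H^2\le Cc^4n^2\lambda^2/(LM)\le Cc^4.$$

Here $\delta^2\asymp\lambda^{\min(\nu,2)}=n^{-\rho_3}$.

(iv) *The exponent $\rho_4$.* We may assume that $\rho_4<\rho_1$, which implies $q>\nu+1/\alpha$. Take $\lambda=n^{-\rho_4/\nu}$. Let $\mathcal S^+=\mathcal S$ consist of $M\asymp\lambda^{-\gamma/\alpha}$ indices of order $\lambda^{-1/\alpha}$. With independent sign vectors $\omega^k$, put

$$T_1=c\lambda^{1/2}\sum_{k\in\mathcal S}\psi_{\omega^k}\otimes e_k,\qquad b=\lambda^{\nu/2}e_\theta.$$

The contributions of $T_1$ to $G$ and $\mu$ are at most $Cc(\lambda M)^{1/2}\le Cc$. The ratio $M/L$ tends to zero polynomially fast. So, by the matrix Bernstein inequality, the Gram matrix of the $\psi_{\omega^k}$ has all its eigenvalues in $[\frac12,\frac32]$ with probability tending to 1. Discarding the complementary event changes (5.15) by $o(1)$.

To compare $\theta_k=\pm1$, condition also on $\omega^{k'}$ for all $k'\ne k$, which can only make the comparison easier. Apply Lemma 5.2 with

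$$g_l=c(\lambda/L)^{1/2}\psi_l(w)\chi_k(u),\qquad h_l=c\{\lambda^{1+\nu}/(LM)\}^{1/2}\psi_l(w)\,y.$$

This gives $H^2\le Cc^4n^2\lambda^{2+\nu}/(LM)\le Cc^4$, and $\delta^2=n^{-\rho_4}$.

For small $c$, therefore, $H\le\frac12$ in all four constructions. It remains to check that the distributions belong to the classes claimed.

The operator $T_0$ satisfies (3.2) because $s,t\le\frac12\alpha$. Apart from the term $c\psi_2\otimes e_2$, the operator $T_1$ has norm at most $C\lambda^{1/2}$. It involves only $\psi_l$ with $l\le C\lambda^{-q}$ and, in case P, only $e_k$ with $k\le C\lambda^{-p}$. So (3.2) holds for $T$.

Next, $K=e_1\otimes e_1+T_0^*T_0+T_1^*T_1$, and the three terms act on orthogonal subspaces. Its $j$th nonzero eigenvalue is of exact order $j^{-\alpha}$. In each construction, $b$ lies in the span of eigenfunctions whose eigenvalues are at least $C^{-1}\|b\|^{2/\nu}$. Hence $\|K^{-\nu/2}b\|\le C$, and (3.3) holds. Constructions (i) and (iv) also satisfy (3.9). This proves (3.8) and (3.11).

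In (i) and (iv), $T$ is injective. In (ii) and (iii), restore the columns of $T_0$ indexed by $\mathcal S^+$, rescaled to have a common small norm $\epsilon$. This adds $\epsilon^2I$ to $K$ on the corresponding span and preserves its eigenfunctions. The operator becomes injective, with $\kappa_j\asymp j^{-\alpha}$. For each $n$, the law of the sample of triples changes by an arbitrarily small amount in total variation as $\epsilon\to0$. This gives the last statement of Theorem 1.

5.4. *Proof of Lemma* 5.2. For $\vartheta=\pm1$, the density of one observation is the equal mixture of

$$f_0+2\sum_l\omega_lg_l\qquad\text{and}\qquad f_0+2\vartheta\sum_l\omega_lh_l,$$

both of which are densities. Reveal, for each observation, the component from which it was drawn and the set $\mathcal W_l$, if any, that contains its value of $W$. This cannot decrease $H$, and the law of the information revealed does not depend on $(\omega,\vartheta)$.

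Given this information, the observations in different sets are independent, even after averaging over $\omega$. Those lying in none of the sets have a law that is free of $\vartheta$. Suppose that $\mathcal W_l$ contains $n_l$ observations from the first component and $n_l'$ from the second. Their joint density is

$$\tfrac12(F_+F'_\vartheta+F_-F'_{-\vartheta}),$$

where $F_\pm$ is the $n_l$-fold product of $(f_0\pm2g_l)/|\mathcal W_l|$, restricted to $w\in\mathcal W_l$, and $F'_\pm$ is defined in the same way from $h_l$ and $n_l'$.

Write $V(F,F')=\int(F-F')^2/(F+F')$, so that $H^2\le V\le2H^2$. The two densities for $\vartheta=\pm1$ have difference $\frac12(F_+-F_-)(F'_+-F'_-)$ and sum $\frac12(F_++F_-)(F'_++F'_-)$. Their squared Hellinger distance is therefore at most

$$\tfrac12V(F_+,F_-)\,V(F'_+,F'_-).$$

Since $H^2$ is subadditive over products and $f_0\ge\frac12$, we have $V(F_+,F_-)\le32n_l\|g_l\|^2/|\mathcal W_l|$, and similarly for $F'_\pm$. Sum over $l$ and take expectations, noting that $E(n_ln_l')\le\frac14n^2|\mathcal W_l|^2$. The lemma follows.
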